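# The Expressive Power of Higher Inductive-Inductive Signatures

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper determines which higher algebraic theories can be specified by higher inductive-inductive (HII) signatures.

An *HII signature* [KK, Ko] is a finite list of sorts, operations and paths, written as a context in a small dependent type theory. Kovács observes that its proper semantics should be an ∞-category of algebras [Ko, Chapter 6]. For his set-level signatures, he asks for a way to recognize categories of algebras, in the manner of Gabriel–Ulmer duality [Ko, Section 4.7]. We solve this recognition problem for HII signatures.

The question is whether a finite list can do the work of an infinite tower of coherences. Counting entries does not decide it. Operations may be infinitary, and each entry may be indexed by an arbitrary space, so infinitely many coherences might be stored in the parameters. We show that this is sometimes possible, and we say exactly when:

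> An ∞-category is the ∞-category of algebras of an HII signature if and only if it is presentable and its identity functor is a retract of a functor built by finitely many cell attachments.

The criterion has the following consequences.

| Have a signature | Have no signature |
|---|---|
| All presentable $m$-categories, $m<\infty$ | Semisimplicial spaces, simplicial spaces, ∞-categories |
| All presentable stable ∞-categories | Connective spectra; $E_m$-monoids and $E_m$-groups, $1\le m\le\infty$ |
| Sheaves on a finite-dimensional compact metrizable space | Sheaves on an infinite-dimensional compact metrizable space |

In particular, no signature replaces the infinite list of operations of an $A_\infty$-space, whatever parameters it uses. In contrast, one fixed schema specifies every presentable stable ∞-category.

### 1.1 Overview

In **Sections 2 and 3** we recall signatures and interpret them as ∞-categories. In **Section 4** we define two invariants, height and length, and show that each bounds the other. In **Section 5** we prove the recognition theorem. **Sections 6 to 8** establish the table.

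### 1.2 Notation and Conventions

We work classically, with Grothendieck universes. From now on "category" means $(\infty,1)$-category. We write $\mathcal S$ for the category of small spaces, $\mathrm{Psh}(D)$ for $\mathrm{Fun}(D^{op},\mathcal S)$, and $Z\otimes A$ for the tensor of an object with a space.

A functor between presentable categories is **continuous** if it is accessible and preserves small limits, or equivalently if it is a right adjoint. We use four standard facts.

- **(P1)** A small limit of presentable categories along continuous functors is presentable. A functor into it is continuous iff its components are [HTT, 5.5.3.18].
- **(P2)** A functor to $\mathcal S$ is continuous iff it is corepresentable [HTT, 5.5.2.7].
- **(P3)** If $p$ is continuous and conservative and $pt$ is continuous, then $t$ is continuous.
- **(P4)** A functor $k:D''\to\mathrm{Psh}(D')$ has a *collage* $D$. It contains $D'$ and $D''$, has $\mathrm{Map}(d',d'')=k(d'')(d')$, and has no maps from $D''$ to $D'$. Then $\mathrm{Psh}(D)$ is the category of pairs of presheaves $P'$, $P''$ with a map $P''\to\mathrm{Map}(k-,P')$ [HA, A.8].

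## 2 Theory of Signatures

Judgments have an external and an internal context. An external context $\Delta$ is a small Kan complex, an external type is a small Kan fibration over it, and an external term is a section. This is the setting of [Ko] with the simplicial model as the inner theory. Every space is available as a parameter.

**Definition 1.** The **theory of signatures** has the following type formers.

- A universe $\mathsf U$ with decoding $\mathsf{El}$. Terms of $\mathsf U$ are called **small types**.
- Small types $\top$, $\Sigma\,a\,b$ and $\mathsf{Id}\,t\,u$, and small products $(i:I)\to^{\mathsf{ext}}b$ over external types.
- Products $(x:a)\to B$ over small types and $(i:I)\to^{\mathsf{Ext}}B$ over external types.
- An identity type $\mathsf{ID}\,t\,u$ for terms of any type.

Products, $\Sigma$ and $\top$ have strict $\beta\eta$-rules. Both identity types have based path induction $\mathsf J$ into any type, with a strict $\beta$-rule. A **signature** is an internal context over $\Delta=*$.

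A signature is **strict** if it uses neither $\mathsf{ID}$ nor $\mathsf J$. These are the signatures of [Ko, Section 6.1]. The weak signatures of [Ko, Section 6.2] are interpreted in Definition 1 by reading their $\beta\eta$-paths as reflexivity. Our negative results therefore apply to both kinds. Our positive results produce strict signatures.

## 3 Semantics

We interpret a context as a Joyal fibration over $\Delta$, a type as a Joyal fibration over its context, and a term as a section. Context extension $\Gamma\triangleright A$ is the total simplicial set.

**Universe.** The type $\mathsf U$ is constant at Cisinski's quasi-category of small left fibrations, which is a model of $\mathcal S$ [Ci, 5.2.10, 7.8.9]. The type $\mathsf{El}\,a$ is the left fibration classified by $a$. Left fibrations are Joyal fibrations [HTT, 3.3.1.7]. They include identities and are closed under composition, which interprets $\top$ and $\Sigma$.

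**Products.** All products are pushforwards. Pullback along a left fibration preserves Joyal equivalences [HTT, 3.3.1.3], so pushforward along it is right Quillen and preserves Joyal fibrations. Pullback along a Kan fibration preserves left anodyne maps [HTT, 4.1.2.15], so pushforward along it preserves left fibrations.

**Identity.** Both identity types of $E\to\Gamma$ are its fibrewise cotensor with the nerve of the walking isomorphism. This is a Joyal fibration over $E\times_\Gamma E$, and a left fibration if $E\to\Gamma$ is one. The based path space is a trivial fibration over $\Gamma$. Reflexivity is a section of it, hence a trivial cofibration, and $\mathsf J$ is a lift against that section.

These facts hold over arbitrary simplicial sets. We can therefore make substitution strict in the usual way, using local universes [LW] and choosing codes and lifts in the universal cases [KL]. No argument below depends on these choices.

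**Definition 2.** The **category of algebras** $\mathsf{Alg}\,\Gamma$ of a signature is its interpretation.

**Lemma 1.** *Let $C$ be a category and $I$ a space. Let $a$ be a small type over $C\times I$, classified by $F:C\to\mathcal S^I$.*

1. *Extending $C$ by $(i:I)\to^{\mathsf{Ext}}(x:a)\to\mathsf U$ gives the category of objects $c$ with a map $Y\to Fc$ in $\mathcal S^I$. Here $Y$ is the total space of the new sort.*
2. *Let $G$ classify $\Sigma\,a\,b$. Extending $C$ by $(i:I)\to^{\mathsf{Ext}}(x:a)\to\mathsf{El}\,b$ gives the category of objects $c$ with a section of $Gc\to Fc$.*

*Proof.* We compare lifts of an arbitrary functor $T\to C$. Let $E_T\to T\times I$ be the pullback of $\mathsf{El}\,a$. In (1), the Quillen adjunction identifies lifts with functors $E_T\to\mathcal S$. These are left fibrations over $E_T$, or equivalently objects of $\mathrm{Fun}(T\times I,\mathcal S)$ over $F|_T$. In (2), lifts are sections of $\mathsf{El}\,b$ over $E_T$, that is, sections of $G|_T\to F|_T$. Both identifications are natural in $T$. ∎

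The first extension is a pullback of the target functor $\mathrm{Fun}([1],\mathcal S^I)\to\mathcal S^I$. The second is a pullback of the conservative functor $\mathrm{Fun}([2],\mathcal S^I)\to\mathrm{Fun}(\Lambda^2_2,\mathcal S^I)$.

## 4 Height and Length

### 4.1 Height

**Definition 3.** A small category $D$ **has $n$ layers** if it has a conservative functor to $\{1<\dots<n\}$. The **height** $h(C)$ of a presentable category is the least $n$ for which there is a fully faithful continuous functor $C\to\mathrm{Psh}(D)$, where $D$ has $n$ layers. It is $\infty$ if there is no such $n$.

The layers are arbitrary spaces. In particular $h(\mathcal S^I)\le1$.

**Lemma 2.** *Let all categories below be presentable and all functors continuous.*

1. *Set-indexed products and full subcategories of categories of height $\le n$ have height $\le n$.*
2. *If $L$ is a poset with $k\ge1$ elements, then $h(\mathrm{Fun}(L,C))\le h(C)+k-1$.*
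3. *$h(C_1\times_{C_0}C_2)\le\max(h(C_1),h(C_2))+h(C_0)$.*
4. *Limits of towers, and retracts, of categories of height $\le n$ have height $\le2n$.*

*Proof.* For (1), take disjoint unions of the layered categories, or compose embeddings. For (2), take $L^{op}\times D$.

For (3), choose embeddings $N_j:C_j\to\mathrm{Psh}(D_j)$. By (P2), for $j=1,2$ the composite $C_j\to C_0\to\mathrm{Psh}(D_0)$ has the form
$$c\mapsto\mathrm{Map}(K_j-,c)\simeq\mathrm{Map}(N_jK_j-,N_jc)$$
for some $K_j:D_0\to C_j$. Let $D$ be the collage of $(N_1K_1,N_2K_2):D_0\to\mathrm{Psh}(D_1\sqcup D_2)$. It has the stated number of layers.

A presheaf on $D$ consists of $P_0,P_1,P_2$ and two maps $P_0\to\mathrm{Map}(N_jK_j-,P_j)$. The pullback is the full subcategory on which $P_1\in C_1$, $P_2\in C_2$ and both maps are invertible. Its inclusion is continuous because its three components are.

For (4), the limit of a tower is a pullback of two copies of $\prod_mC_m$ over $(\prod_mC_m)^2$. If $\Psi\Phi\simeq\mathrm{id}_C$, then $C$ is the limit of the tower whose maps are all $\Phi\Psi$. ∎

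### 4.2 Length

For a small space $I$ and functors $K,L:I\to C$, define an endofunctor of $C$ by
$$\langle K,L\rangle(A):=\operatorname*{colim}_{i\in I}\ \mathrm{Map}(K_i,A)\otimes L_i.$$
This is the left Kan extension of $L$ along $K$, so maps $\langle K,L\rangle\to E$ correspond to maps $L\to EK$.

**Definition 4.** A **cell** is a map $\langle K,L'\rangle\to\langle K,L\rangle$ induced by a map $L'\to L$. An endofunctor is **$n$-cellular** if it is obtained from the initial endofunctor by $n$ successive pushouts along cells. The **length** $\ell(C)$ is the least $n$ for which $\mathrm{id}_C$ is a retract of an $n$-cellular functor, or $\infty$.

For a small diagram $f:D\to C$, let $f_!:\mathrm{Psh}(D)\to C$ be its extension by colimits and $N_f$ the right adjoint. Put $T_f:=f_!N_f$. It comes with a counit $T_f\to\mathrm{id}_C$.

**Lemma 3.** *Let $D$ have $n$ layers, with top layer $I$ and remainder $D'$. Put $\partial_i:=\operatorname{colim}_{d\in D'/i}fd$. Then $T_f$ is a pushout of $T_{f|D'}$ along the cell $\langle f|_I,\partial\rangle\to\langle f|_I,f|_I\rangle$. Hence $T_f$ is $n$-cellular.*

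*Proof.* For a presheaf $P$, let $P'$ be the subpresheaf which agrees with $P$ on $D'$ and is empty on $I$. Writing $y$ for the Yoneda embedding, $P$ is the pushout of
$$P'\longleftarrow\operatorname*{colim}_{i\in I}P(i)\times(yi)'\longrightarrow\operatorname*{colim}_{i\in I}P(i)\times yi.$$
Indeed, on $D'$ the right map is invertible. On $I$ the first two terms are empty and the third agrees with $P$. Now take $P=N_fA$ and apply $f_!$. ∎

**Lemma 4.** *If $E$ is $n$-cellular, then every map $E\to\mathrm{id}_C$ factors through the counit of some $T_f$, where the domain of $f$ has $n$ layers.*

*Proof.* We use induction, starting from the empty diagram. Let $E$ be a pushout of $E'$ along $\langle K,L'\rangle\to\langle K,L\rangle$, and let $E'\to T_f$ be a factorization, with $f:D\to C$.

Add $I$ to $D$ as a new top layer, with $\mathrm{Map}(d,i):=\mathrm{Map}(fd,K_i)$. Extend $f$ by $K$ to a functor $f^+$. By Lemma 3,
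$$T_{f^+}\simeq T_f\sqcup_{\langle K,T_fK\rangle}\langle K,K\rangle.$$
The extension of $E'\to\mathrm{id}_C$ to $E$ is a map of arrows from $L'\to L$ to $E'K\to K$. Compose it with the map to the arrow $T_fK\to K$. This induces a map of pushouts $E\to T_{f^+}$ over $\mathrm{id}_C$. ∎

**Theorem 1.** *For every presentable category, $\ell(C)\le h(C)\le4\ell(C)+2$.*

*Proof.* A fully faithful continuous functor $C\to\mathrm{Psh}(D)$ is some $N_f$ with invertible counit. So Lemma 3 gives the first inequality.

Suppose $\ell(C)\le n$. By Lemma 4 there is $f:D\to C$, with $n$ layers, whose counit has a section. Choose a small dense full subcategory $\mathcal K\subseteq C$ containing the image of $f$. Let $y:C\to\mathrm{Psh}(\mathcal K)$ be the resulting continuous embedding. Let $r:\mathrm{Psh}(\mathcal K)\to\mathrm{Psh}(D)$ be restriction, with right adjoint $R$. Then
$$(RryB)(A)\simeq\mathrm{Map}(N_fA,N_fB)\simeq\mathrm{Map}(T_fA,B).$$
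So $y$ is a retract of $Rry$. Write $e$ for the composite $Rry\to y\to Rry$.

Let $C'$ be the category of presheaves $P$ on $D$ equipped with a map $rRP\to P$. It is a pullback of $\mathrm{Psh}(D)$ and $\mathrm{Fun}([1],\mathrm{Psh}(D))$ over $\mathrm{Psh}(D)^2$, so $h(C')\le2n+1$. By adjunction, its objects are pairs $(P,\alpha:RP\to RP)$. Define
$$\Phi(B):=(ryB,e_B),\qquad\Psi(P,\alpha):=\lim(\cdots\xrightarrow{\alpha}RP\xrightarrow{\alpha}RP).$$
The functor $\Phi:C\to C'$ is continuous by (P3). The functor $\Psi:C'\to\mathrm{Psh}(\mathcal K)$ is a limit of continuous functors. By the definition of $e$, we have $\Psi\Phi\simeq y$.

Hence $C$ is a retract of $C'\times_{\mathrm{Psh}(\mathcal K)}C$, which is a presentable full subcategory of $C'$ with continuous inclusion. Lemma 2 gives $h(C)\le4n+2$. ∎

## 5 Recognition of Categories of Algebras

### 5.1 From Signatures to Finite Height

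Call a context **good** if its fibres over the vertices of $\Delta$ are presentable and their heights have a common finite bound. A substitution, term or small type is **continuous** if it is so on each fibre.

By (P2), a small type $a$ over a good $\Gamma$ is continuous iff each fibre of $\Gamma\triangleright\mathsf{El}\,a$ has an initial object. In that case $\Gamma\triangleright\mathsf{El}\,a$ is good by Lemmas 1 and 2. Moreover:

$(\ast)$ A small type $b$ over $\Gamma\triangleright\mathsf{El}\,a$ is continuous iff $\Sigma\,a\,b$ is.

This holds because the two have the same total category.

**Definition 5.** The **basic** types are $\mathsf U$, the types $\mathsf{El}\,b$ with $b$ continuous, and the types $\mathsf{ID}\,t\,u$ with $t,u$ continuous terms of a basic type. A type is **normal** if it is isomorphic, as a fibration, to
$$(i:I)\to^{\mathsf{Ext}}(x:a)\to B$$
with $a$ continuous and $B$ basic.

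**Lemma 5.** *Let $A$ be normal over a good $\Gamma$. Then $\Gamma\triangleright A$ is good and its projection is continuous. A term of $A$ is continuous iff its transpose, a term of $B$, is continuous.*

*Proof.* We use induction on $B$, for all $\Gamma$, $I$ and $a$ at once. This includes trivial $I$ and $a$, and so includes the type $B$ itself.

Let $B=\mathsf U$. The first claim follows from Lemmas 1 and 2. A term of $A$ is a functor $c\mapsto(Gc\to Fc)$, and it is continuous iff $G$ is. So the second claim is $(\ast)$.

Let $B=\mathsf{El}\,b$. The first claim follows from the same lemmas and $(\ast)$. The projections are conservative, so all terms on both sides are continuous by (P3).

Let $B=\mathsf{ID}\,t\,u$. Pushforward commutes with cotensors, so $A\cong\mathsf{ID}\,(\lambda t)\,(\lambda u)$ for terms of a normal type $A'$. These terms are continuous by induction. Each fibre of $\Gamma\triangleright A$ is the pullback of these two sections of $\Gamma\triangleright A'$, so Lemma 2 applies. The projection is again conservative, and all terms are continuous. ∎

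**Lemma 6.** *In the theory of signatures, every context is good, every type is normal, and every term and substitution is continuous.*

*Proof.* We use induction on the syntax. The claims are properties of the interpretation, so there are no equations to check.

*Structural rules.* Context extension and weakening are covered by Lemma 5. Variables, substitution extension and substituted terms are covered by (P1). Continuous substitutions preserve normal types.

*Types.* The types $\mathsf U$ and $\mathsf{El}\,a$ are basic. External types do not depend on internal variables, so external binders commute past internal ones. Consecutive binders of the same kind merge by $\Sigma$. Hence products of normal types are normal. For $\mathsf{ID}$, move the identity type under the binders and use Lemma 5.

*Small types.* The case of $\Sigma$ is $(\ast)$. The formers $\top$, $\mathsf{Id}$ and $\to^{\mathsf{ext}}$ take small limits of continuous functors.

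*Other terms.* All terms of $\mathsf{El}$ and $\mathsf{ID}$ types are continuous. Abstraction and application leave the transpose in Lemma 5 unchanged. Finally, the lift defining $\mathsf J$ restricts to a continuous functor along reflexivity, which is an equivalence. So the lift is continuous. ∎

### 5.2 From Finite Height to Signatures

**Lemma 7.** *If $h(C)\le n$, then $C\simeq\mathsf{Alg}\,\Gamma$ for a strict signature $\Gamma$ with $2^n-1$ sorts and two constructors. For fixed $n$, only its external parameters depend on $C$.*

*Proof.* **Subdivision.** Let $C\subseteq\mathrm{Psh}(D)$, where $D$ has $n$ layers. Let $Q$ be the poset of nonempty subsets of $\{1,\dots,n\}$. A category with a conservative functor to $\{1<\dots<n\}$ has a nerve in $\mathrm{Psh}(Q)$, whose value at $q$ is its space of sections over $q$. This nerve functor is fully faithful [BGH, 2.7.4].

Let $X$ be the nerve of $D$. Taking nerves of right fibrations gives a fully faithful functor $\mathrm{Psh}(D)\to\mathrm{Psh}(Q)_{/X}$. It sends $P$ to an object whose fibre over $x\in X_q$ is $P(x(\max q))$, so it is continuous.

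Therefore $C$ consists of the objects of $\mathrm{Psh}(Q)_{/X}$ which are local for some set of maps $u_j:K_j\to L_j$, with $j\in J$ [HTT, 5.5.4.2]. We represent all of $K_j\to L_j\to X$ by strict maps of strict diagrams of Kan complexes. We write $x|r$ for restriction to $r$.

**Sorts.** List $Q$ in an order extending inclusion. For each $q$, declare
$$A_q:(x:X_q)\to^{\mathsf{Ext}}\big(a_r:A_r\,(x|r)\,(a_s)_{s<r}\big)_{r<q}\to\mathsf U,$$
where the middle expression is a finite telescope of internal binders. For a strict map $p:K\to X$, define the small iterated $\Sigma$-type
$$\mathsf{Hom}\,K:\equiv\Big(h_q:(y:K_q)\to^{\mathsf{ext}}A_q\,(p\,y)\,\big(h_r\,(y|r)\big)_{r<q}\Big)_q.$$

Let $Q'$ be an initial segment of the list, and let $T$ interpret its sorts. For $q\in Q'$, the telescope $(a_r)_{r\le q}$ denotes a left fibration $E_q\to T\times X_q$. These form a strict diagram of left fibrations over $T$, which classifies a functor $\Phi:T\to\mathrm{Psh}(Q')_{/X}$.

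The relative matching maps of $E\to T\times X$ are the left fibrations $\mathsf{El}\,A_q$, so this map is a Reedy fibration. The type $\mathsf{Hom}\,K$ denotes the strict end of maps from $K$ to $E$ over $X$. By Reedy fibrancy, this is a homotopy end. Hence $\mathsf{Hom}\,K$ is classified by $\mathrm{Map}(K,\Phi-)$.

In particular, the telescope of the next sort $A_q$ at $x$ denotes maps out of the boundary of $x$. By Lemma 1(1) and (P4), declaring $A_q$ has the same effect on $T$ as adding $q$ has on $\mathrm{Psh}(Q')_{/X}$. So $\Phi$ is an equivalence, by induction on the segment.

**Constructors.** Precomposition defines a term $u_j^*:\mathsf{Hom}\,L_j\to\mathsf{El}\,(\mathsf{Hom}\,K_j)$. Put
$$\mathsf{Fib}_j\,h:\equiv\Sigma\,(h':\mathsf{Hom}\,L_j)\,(\mathsf{Id}\,(u_j^*h')\,h),$$
and declare
$$\begin{aligned}
\mathit{ext}&:(j:J)\to^{\mathsf{Ext}}(h:\mathsf{Hom}\,K_j)\to\mathsf{El}\,(\mathsf{Fib}_j\,h),\\
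\mathit{uniq}&:(j:J)\to^{\mathsf{Ext}}(h:\mathsf{Hom}\,K_j)(z:\mathsf{Fib}_j\,h)\to\mathsf{El}\,(\mathsf{Id}\,(\mathit{ext}\,j\,h)\,z).
\end{aligned}$$
A lift of a functor into $\mathrm{Psh}(Q)_{/X}$ to this signature is a natural fibrewise contraction of each $u_j^*$. The space of lifts is contractible if the functor takes local values, and empty otherwise. So the two constructors cut out exactly the full subcategory $C$. ∎

**Theorem 2 (Recognition).** *For a category $C$, the following are equivalent.*

1. *$C\simeq\mathsf{Alg}\,\Gamma$ for a signature $\Gamma$.*
2. *$C\simeq\mathsf{Alg}\,\Gamma$ for a strict signature $\Gamma$.*
3. *$C$ is presentable and has finite height.*
4. *$C$ is presentable and has finite length.*

*Proof.* Combine Lemma 6, Lemma 7 and Theorem 1. ∎

In this case we say that $C$ **has a signature**.

## 6 Theories Without Signatures

A **cube** is a diagram indexed by the subsets of $[n]=\{0,\dots,n\}$. It is an **intersection cube** if each $X_S\to X_{[n]}$ is a monomorphism and $X_{S\cap T}$ is the intersection of $X_S$ and $X_T$.

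Let $F_T$ be left adjoint to evaluation at $T$. The cube $F_TV$ has value $V$ at supersets of $T$ and is initial elsewhere.

**Lemma 8.** *If $\ell(C)\le\ell$, then every intersection cube $X$ in $C$ is a retract of a cube built from the initial cube by $\ell$ pushouts along maps $\coprod_TF_T(V'_T\to V_T)$.*

*Proof.* It suffices to restrict a cell along $X$. Let $Z$ be the space of pairs $(i,\ g:K_i\to X_{[n]})$. The subsets $S$ such that $g$ factors through $X_S$ are closed under intersection, so there is a least one. This decomposes $Z$ as $\coprod_TZ_T$.

Factorizations through a monomorphism are unique. Hence $\langle K,L\rangle\circ X\simeq\coprod_TF_T(\operatorname{colim}_{Z_T}L)$, naturally in $L$. ∎

A map of cubes in a stable category is a **ghost** if it is null at each vertex.

**Lemma 9.** *In the situation of Lemma 8, let $H$ be a colimit-preserving functor from $C$ to a stable category. Every composite of $\ell$ ghosts starting at $HX$ is null.*

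*Proof.* Apply $H$ to the stages of Lemma 8, obtaining $0=E_0\to\dots\to E_\ell\to HX$. Suppose that the first $j-1$ ghosts kill $E_{j-1}$. Then their composite on $E_j$ factors through $E_j/E_{j-1}$, which is a sum of cubes $F_TV$. By adjunction, the next ghost kills any map from such a sum. Finally, $E_\ell\to HX$ has a section. ∎

We now construct long nonzero composites. Let $\Delta^S$ be the simplex spanned by $S$. For $0\le j\le n$, define a cube of spectra by
$$B_j(S):=\mathrm{cofib}\big(\Sigma^\infty_+\mathrm{sk}_{j-1}\Delta^S\to\Sigma^\infty_+\Delta^S\big).$$
Each $B_j(S)$ is a sum of $j$-spheres, so $B_j\to B_{j+1}$ is a ghost. Its fibre is $\bigoplus_{|T|=j+1}F_T\mathbb S^j$.

The total cofibre of $F_TV$ vanishes for $T\ne[n]$, and $B_n=F_{[n]}\mathbb S^n$ has total cofibre $\mathbb S^n$. So $B_j\to B_n$ is an equivalence on total cofibres. We conclude:

$(\dagger)$ For a nonzero object $A$ of a presentable stable category, $B_j\otimes A\to B_n\otimes A$ is a nonzero composite of $n-j$ ghosts.

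**Theorem 3.** *The following have no signature.*

1. *The categories of semisimplicial spaces, of simplicial spaces, and of small ∞-categories.*
2. *The connective part of an accessible t-structure with nonzero heart on a presentable stable category. Connective spectra are an example.*
3. *The categories of $E_m$-monoids and of $E_m$-groups in spaces, for $1\le m\le\infty$.*

*Proof.* We bound the length from below, for arbitrary $n$.

(1) Take $X_S=\Delta^S$. Let $H$ be $\Sigma^\infty_+$ of the geometric realization, or of the classifying space. Then $HX\simeq B_0$. Lemma 9 and $(\dagger)$ give $\ell>n$.

(2) Take $A\ne0$ in the heart. Let $X_S$ be the kernel of the sum map $A^S\to A$. The heart is closed under limits in the connective part, so $X$ is an intersection cube. Let $H$ be the inclusion into the stable category. Then $\Sigma HX\simeq B_1\otimes A$, so $\ell>n-1$.

(3) Take the discrete groups $X_S=\ker(\mathbb Z^S\to\mathbb Z)$. For $m=\infty$, let $H$ be the group completion spectrum and argue as in (2).

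For finite $m$, let $H(M)$ be the reduced rational chains on the $m$-fold delooping $B^mM$. This preserves colimits, since $B^m$ is left adjoint to $\Omega^m$. The homology of $HX_S$ is the positive part of the free graded-commutative algebra on $X_S\otimes\mathbb Q$ in degree $m$.

Multiplication by $2$ on $X$ induces an endomorphism $\varphi$ of $HX$, which acts by $2^j$ in degree $jm$. So $\varphi-2$ is invertible on $\tau_{>m}HX$ and null on $\tau_{\le m}HX\simeq\Sigma^{m-1}B_1\otimes\mathbb Q$. The latter is therefore a retract of the cofibre of $\varphi-2$. This cofibre is an extension of $\Sigma HX$ by $HX$, so any $2\ell$ ghosts kill it. Hence $2\ell>n-1$. ∎

By Lemma 2, none of these categories is even a continuous retract or an accessible localization of a category of algebras.

**Corollary.** *No single signature with external parameters has all categories of algebras among its instances.*

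*Proof.* The category of $n$-truncated semisimplicial spaces has height at most $n+1$. By the proof of (1), its length is at least $n+1$. So every positive height occurs. On the other hand, countably many instances of one signature form a context over $\Delta=\mathbb N$, and their heights are bounded by Lemma 6. ∎

## 7 Theories With Signatures

### 7.1 Truncated Categories

**Theorem 4.** *A presentable category whose mapping spaces are $(m-1)$-truncated has length at most $m+1$. In particular, an ordinary category has a signature iff it is locally presentable.*

*Proof.* Let $\mathcal K$ be a small dense subcategory. By the Bousfield–Kan formula, each $A$ is naturally the realization of the semisimplicial object
$$[q]\mapsto\operatorname*{colim}_{K_0\to\dots\to K_q}\mathrm{Map}(K_q,A)\otimes K_0,$$
where the colimit is over the space of functors $[q]\to\mathcal K$. The $q$-skeleton is obtained by attaching the cell induced by $\partial\Delta^q\otimes K_0\to K_0$. This map is invertible for $q>m$. ∎

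### 7.2 Stable Categories

We fix a presentable stable category $C$ and a small dense full subcategory $\mathcal K$. Let $P$ be the sum of countably many copies of $\Omega Y$ for each $Y\in\mathcal K$. Then
$$P\simeq P\oplus P\simeq\textstyle\bigoplus_{\mathbb N}P\simeq P\oplus\Omega Y\qquad(Y\in\mathcal K).$$
The idea is to store all coherences in the automorphisms of $P$. Let $\mathcal G$ be the space of objects equivalent to $P$, and put
$$E(W):=\operatorname*{colim}_{X\in\mathcal G}\mathrm{Map}(X,W)\otimes X.$$
There is a map $\sigma:E\to E$ over $\mathrm{id}_C$, which replaces $g:X\to W$ by $(g,0):X\oplus P\to W$ and includes $X$ into $X\oplus P$. Let $\Theta$ be the sequential colimit along $\sigma$. It is the cofibre of an endomorphism of $\bigoplus_{\mathbb N}E$, so it is $2$-cellular.

Fix $Y\in\mathcal K$ and put $Z:=\Omega Y$. Let $Z_\bullet$ be the Čech nerve of $0\to Y$, viewed as a semisimplicial object. Then $Z_q\simeq Z^q$ and $|Z_\bullet|\simeq Y$.

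For $W=Z_q$, call a map into $W$ **generic** if it is equivalent over $W$ to the projection $W\oplus P\to W$. Let $\Theta^g(W)$ be defined like $\Theta(W)$, using only generic maps. The face maps of $Z_\bullet$ are split epimorphisms with fibre $Z$, so composing with them preserves genericity. Thus $\Theta^g(Z_\bullet)$ is a semisimplicial object.

**Lemma 10.** *For $W=Z_q$, the map $\Theta^g(W)\to W$ is an equivalence.*

*Proof.* For $V\in C$, let $\mathcal E_V$ be the connected space of pairs $(g,a)$, where $g:X\to W$ is generic and $a$ is a point of the delooping $B\,\mathrm{Map}(V,\mathrm{fib}\,g)$. The operation $\sigma$ acts on $\mathcal E_V$, and $\sigma\sigma\simeq\sigma$. We first show that $\operatorname{colim}_\sigma\mathcal E_V$ is acyclic.

Define maps
$$\begin{aligned}
\mu((g,a),(g',a'))&:=(X\times_WX'\to W,\ (a,a')),\\
\tau(g,a)&:=(W\oplus\mathrm{fib}\,g\to W,\ 0),\\
\tau^\infty(g,a)&:=(W\oplus\textstyle\bigoplus_{\mathbb N}\mathrm{fib}\,g\to W,\ 0).
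\end{aligned}$$
Fixing either argument of $\mu$ gives a map homotopic to $\sigma$. The diagonal of $X$ gives a natural splitting $X\times_WX\simeq X\oplus\mathrm{fib}\,g$, which carries $(a,a)$ to $(a,0)$. This gives the first homotopy below, and reindexing a countable sum gives the second:
$$\mu\circ(\mathrm{id},\mathrm{id})\simeq\mu\circ(\mathrm{id},\tau),\qquad\mu\circ(\tau,\tau^\infty)\simeq\tau^\infty.$$

We show by induction on $d\ge1$ that the idempotent $\sigma_*$ vanishes on $H_d(\mathcal E_V)$, with coefficients in any field. Let $x=\sigma_*x$. The coproduct of $x$ is fixed by $\sigma_*\otimes\sigma_*$, so by induction it is $x\otimes1+1\otimes x$. For any endomaps $f,f'$ it follows that
$$(\mu\circ(f,f'))_*x=\sigma_*f_*x+\sigma_*f'_*x.$$
The first homotopy now gives $x=\sigma_*\tau_*x$. The second gives $\sigma_*\tau_*x+\sigma_*\tau^\infty_*x=\tau^\infty_*x$, and applying $\sigma_*$ yields $\sigma_*\tau_*x=0$. So $x=0$, which proves acyclicity.

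Now take the colimit of the fibre sequences $\mathrm{fib}\,g\to X\to W$ over generic maps and along $\sigma$. The middle term becomes $\Theta^g(W)$. The right term becomes $W$, by acyclicity for $V=0$. It remains to show that the left term, say $N$, vanishes.

Let $\mathcal A$ be the full subcategory on the objects equivalent to $0$ or $P$. Let $\Lambda:\mathrm{Psh}(\mathcal A)\to C$ extend its inclusion by colimits. The bar construction gives $\Lambda(B\,\mathrm{Map}(-,X))\simeq\Sigma X$, naturally in $X\in\mathcal A$. Hence
$$\Sigma N\simeq\Lambda\big(V\mapsto\operatorname{colim}_\sigma\mathcal E_V\big).$$
Since $C$ is stable, $\Lambda$ factors through the objectwise suspension spectrum functor. It therefore inverts the map from this objectwise acyclic presheaf to the terminal presheaf. The terminal presheaf is represented by $0$, so $N\simeq0$. ∎

**Lemma 11.** *The map $|\Theta^g(Z_\bullet)|\to|\Theta(Z_\bullet)|$ is an equivalence.*

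*Proof.* Let $G_\bullet(X)\subseteq\mathrm{Map}(X,Z_\bullet)$ consist of the generic components. The map in question is the colimit, over $X\in\mathcal G$ and along $\sigma$, of
$$|G_\bullet(X)|\otimes X\to|\mathrm{Map}(X,Z_\bullet)|\otimes X.$$
Such a double colimit is the colimit of a local system on the connected space $\operatorname{colim}_\sigma\mathcal G$, whose fibre is the sequential colimit over $X=P,P^2,\dots$. So it suffices to show that
$$\operatorname*{colim}_m|G_\bullet(P^m)|\to\operatorname*{colim}_m|\mathrm{Map}(P^m,Z_\bullet)|$$
is an equivalence.

The target is the delooping $BM$ of $M:=\operatorname{colim}_m\mathrm{Map}(P^m,Z)$. The fibre over its base point is the realization of a semisimplicial subspace $R_\bullet\subseteq M^{\bullet+1}$. A tuple $(h_0,\dots,h_q)$ lies in $R_q$ when
$$g=(h_1-h_0,\dots,h_q-h_0):P^m\to Z^q$$
is generic for large $m$. We show that $|R_\bullet|$ is contractible. It is nonempty.

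The object $R_\bullet$ is the filtered union of its subobjects $R'_\bullet$ consisting of finitely many components in total. Given $R'_\bullet$, choose $m$ so that all these components are represented by generic tuples on $P^m$. Choose a generic $p:P\to Z$ with section $s$, and put $h:=(0,p):P^m\oplus P\to Z$.

The differences of $(h_0,\dots,h_q,h)$ form the map $(x,y)\mapsto(gx,\ py-h_0x)$. Precomposing with the automorphism $(x,y)\mapsto(x,\ y+sh_0x)$ gives $g\oplus p$, which is generic. So appending $h$ extends the inclusion $R'_\bullet\to R_\bullet$ over the cone on $R'_\bullet$. Each such inclusion is therefore null-homotopic on realizations, and $|R_\bullet|$ is contractible. ∎

**Theorem 5.** *Every presentable stable category has length at most $2$. All of them are categories of algebras of one strict signature schema, for suitable external parameters.*

*Proof.* By Lemmas 10 and 11, the composite $|\Theta(Z_\bullet)|\to\Theta(Y)\to Y$ is an equivalence. Both maps are natural in $Y\in\mathcal K$, so $\Theta\to\mathrm{id}_C$ has a section on $\mathcal K$.

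By density, $\mathrm{id}_C$ is the left Kan extension of its restriction to $\mathcal K$, so the section extends to $C$. Hence $\ell(C)\le2$ and $h(C)\le10$. Apply Lemma 7 with $n=10$. ∎

*Remark.* If a t-structure has zero heart, its connective part is stable. So by Theorems 3 and 5, the connective part of an accessible t-structure has a signature iff it is stable.

## 8 Sheaves and Covering Dimension

**Theorem 6.** *For a compact metrizable space $Y$, the category $\mathrm{Sh}(Y)$ of sheaves of spaces has a signature iff $Y$ has finite covering dimension.*

*Proof.* Suppose that $Y$ has finite dimension. Then it is a closed subspace of a simplex $\Delta^N$ [HW, Chapter V]. Direct image along this inclusion is fully faithful, so we may assume $Y=\Delta^N$.

Let $P_m$ be the face poset of the $m$-th barycentric subdivision, with carrier map $\pi_m:Y\to P_m$. The category $\mathrm{Sh}(P_m)=\mathrm{Fun}(P_m,\mathcal S)$ has height at most $N+1$. Direct images give a continuous functor $\mathrm{Sh}(Y)\to\lim_m\mathrm{Sh}(P_m)$, with counit $\operatorname{colim}_m\pi_m^*\pi_{m*}F\to F$.

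At a point $y$, the source has stalk $\operatorname{colim}_mF(O_m)$, where $O_m$ is the open star of the carrier of $y$. These stars form a neighbourhood basis, so the counit is invertible on stalks. Stalks detect equivalences on $\Delta^N$ [HTT, 7.2.1.12, 7.2.3.6]. Hence the functor is fully faithful, and Lemma 2 shows that the height is finite.

Conversely, suppose $\ell(\mathrm{Sh}(Y))\le n$, with $n\ge1$. We show that every map $g:A\to\partial\Delta^n$ from a closed subset extends over $Y$. This implies $\dim Y<n$ [HW, Chapter VI].

Extend $g$ to $f:Y\to\Delta^n$, and put
$$O_S:=\{t\in\Delta^n\mid t_i<\tfrac1{n+1}\text{ for all }i\notin S\},\qquad X_S:=f^{-1}O_S.$$
The $X_S$ form an intersection cube, with $X_\emptyset=\emptyset$ and $X_{[n]}=Y$. Let $E_0,\dots,E_n$ be the stages given by Lemma 8. Their cells at $T=\emptyset$ are empty, since they map to $X_\emptyset$.

For $T\ne\emptyset$, the inclusion $\mathrm{sk}_{j-1}\Delta^T\to\mathrm{sk}_j\Delta^T$ factors through a point up to homotopy. So a map from $E_j$ to the cube of constant sheaves $\mathrm{sk}_{j-1}\Delta^S$ extends to a map from $E_{j+1}$ to $\mathrm{sk}_j\Delta^S$. By induction, and since $X$ is a retract of $E_n$, we obtain a map of cubes $X_S\to\mathrm{sk}_{n-1}\Delta^S$.

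At the top vertex this is a map $Y\to\partial\Delta^n$. For proper $S$, the target $\Delta^S$ is empty or contractible. So the proper part of the map is unique, and is the pullback along $f$ of the unique map $O_S\to\Delta^S$.

Take colimits over proper $S$. The union $O$ of these $O_S$ is the complement of the barycentre. The resulting map $O\to\partial\Delta^n$ is a homotopy equivalence, since each nonempty $O_S$ is convex. Here we use that, on a paracompact space, sections of a constant sheaf classify continuous maps up to homotopy [HTT, 7.1.0.1].

Thus $f^{-1}O\to O\simeq\partial\Delta^n$ extends over $Y$ up to homotopy. Since $A\subseteq f^{-1}O$, so does $g$. By Borsuk's homotopy extension theorem, $g$ itself extends. ∎

## 9 Discussion & Related Work

### 9.1 Evaluation

Theorem 2 describes the expressive power of signatures without reference to their syntax. To show that a theory has a signature, it is enough to build its objects naturally, up to retract, in a bounded number of steps. To show that it has none, it is enough to find cubes of subobjects which need arbitrarily many steps.

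Our results concern whole categories of algebras in spaces. They do not determine which free objects can be computed as one sort of a larger HII type. They also make no claim about the definability of semisimplicial types in homotopy type theory (see [Al]). That problem allows type formers beyond strictly positive ones, whereas we allow arbitrary classical parameters. Finally, our methods do not decide whether ring spectra have a signature.

### 9.2 Related Work

**Signatures and semantics.** The signatures are due to Kaposi and Kovács [KK, Ko]. Capriotti and Sattler [CS] announced a semantics in complete Segal types. Section 3 is a quasi-categorical counterpart of theirs and of the categorical model in [Ko, Chapters 4–5]. Lumsdaine and Shulman [LS] and Uemura [Ue] give other semantic notions of higher inductive specification.

**Recognition theorems.** The set-level prototype is Gabriel–Ulmer duality [GU], which Frey [Fr] extended to clans. By Theorem 4, the finite length condition is automatic at that level. Categories with finitely many layers appear in [Sh] and [BGH], and the sorts in Lemma 7 are the usual Reedy presentation of a diagram. To our knowledge, the recognition theorem and Theorems 3, 5 and 6 are new.

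**Length.** Length is modelled on Lusternik–Schnirelmann category and on the diagonal dimension of Ballard and Favero [BF], with colimits over spaces in place of sums. The tower in Theorem 1 is the familiar telescope argument for dominated complexes. Lemma 9 is an instance of the ghost lemma [Ch].

**The stable case.** Theorem 5 is in the spirit of the Kan–Thurston theorem [KT], and of the comparison of stable K-theory with functor homology by Dundas–McCarthy [DM] and Scorichenko. Lemma 10 combines the Eilenberg swindle with Quillen's fibre product argument [Qu]. Lemma 11 is a general position argument of the kind used in the homology of general linear groups.

## References

- [Al] T. Altenkirch. Any colour you like, as long as it's UIP: Semi-simplicial types from weakenings and thinnings. arXiv:2610.29585.
- [BF] M. Ballard, D. Favero. Hochschild dimensions of tilting objects. *IMRN*, 2012.
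- [BGH] C. Barwick, S. Glasman, P. Haine. Exodromy. arXiv:1807.03281.
- [Ch] J. D. Christensen. Ideals in triangulated categories: phantoms, ghosts and skeleta. *Adv. Math.* 136, 1998.
- [Ci] D.-C. Cisinski. *Higher Categories and Homotopical Algebra*. Cambridge, 2019.
- [CS] P. Capriotti, C. Sattler. Higher categories of algebras for higher inductive definitions. Abstract, TYPES 2020.
- [DM] B. Dundas, R. McCarthy. Stable K-theory and topological Hochschild homology. *Ann. Math.* 140, 1994.
- [Fr] J. Frey. Duality for clans: an extension of Gabriel–Ulmer duality. arXiv:2308.11967.
- [GU] P. Gabriel, F. Ulmer. *Lokal präsentierbare Kategorien*. Springer, 1971.
- [HA] J. Lurie. *Higher Algebra*. 2017.
- [HTT] J. Lurie. *Higher Topos Theory*. Princeton, 2009.
- [HW] W. Hurewicz, H. Wallman. *Dimension Theory*. Princeton, 1941.
- [KK] A. Kaposi, A. Kovács. Signatures and induction principles for higher inductive-inductive types. *LMCS* 16, 2020.
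- [KL] K. Kapulkin, P. L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). *JEMS* 23, 2021.
- [Ko] A. Kovács. *Type-Theoretic Signatures for Algebraic Theories and Inductive Types*. PhD thesis, 2022. arXiv:2302.08837.
- [KT] D. Kan, W. Thurston. Every connected space has the homology of a $K(\pi,1)$. *Topology* 15, 1976.
- [LS] P. L. Lumsdaine, M. Shulman. Semantics of higher inductive types. *Math. Proc. Camb. Phil. Soc.* 169, 2020.
- [LW] P. L. Lumsdaine, M. Warren. The local universes model. *ACM TOCL* 16, 2015.
- [Qu] D. Quillen. Characteristic classes of representations. In *Algebraic K-Theory*, LNM 551, 1976.
- [Sh] M. Shulman. Univalence for inverse EI diagrams. *Homology Homotopy Appl.* 19, 2017.
- [Ue] T. Uemura. Higher inductive types in $(\infty,1)$-categories. Preprint, 2024.
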